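\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Projections in Smale space C$^*$-algebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley, Goffeng and Yashinski used the classification of simple nuclear $C^*$-algebras to prove that the stable and unstable algebras of a mixing Smale space contain nonzero projections. We give a short proof of their theorem from the Smale space axioms and the K\"unneth theorem for type I algebras. A partition of unity on a large piece of an unstable set gives a matrix that is a projection up to an error of small rank, and the error can be removed.
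\end{abstract}
\maketitle

\section{Introduction}

Is the stable algebra of a mixing Smale space stably isomorphic to a unital $C^*$-algebra? The algebra is simple, so the question is whether it contains a nonzero projection. This was asked by Deeley and Strung \cite[Question 4.9]{DS}, and it was answered positively by Deeley, Goffeng and Yashinski \cite{DGY}, who went on to deduce that the algebra has real rank zero. The purpose of this note is to give a simpler proof that the projection exists, see Theorem \ref{mainResult}.

The proof in \cite{DGY} passes to a Smale space with totally disconnected stable sets by means of an s/u-bijective pair. It then slices a projection in the tensor product of the stable and unstable algebras. To do so it needs a corner of the unstable algebra to be approximately subhomogeneous. That is obtained from finite nuclear dimension \cite{DS}, the UCT, the quasidiagonality theorem of Tikuisis, White and Winter \cite{TWW}, the classification theorem of Elliott, Gong, Lin and Niu \cite{EGLN}, and Elliott's theorem on the range of the invariant. None of these ingredients is used here. Nor do we need Markov partitions, the Bowen measure or the homoclinic algebra. Beyond textbook material and the simplicity and stability of the algebras, the one theorem we quote is Schochet's K\"unneth formula, and only for type I algebras.

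The proof has two steps. The first is a general fact. Let $A$ be a separable type I algebra and $\cN$ a tracial ultraproduct of matrix algebras. If $A\otimes\cN$ contains a nonzero projection, then so does a matrix algebra over $A$. The second step produces such a projection from the dynamics. A finite cover of the Smale space by rectangles cuts the unstable sets into plaques, and these fall into finitely many types. A partition of unity then gives an infinite projection matrix, indexed by the plaques, whose entries take finitely many values in a type I subalgebra $A$ of the stable algebra. Unstable sets have polynomial growth, so suitable finite corners of this matrix define a projection in $A\otimes\cN$.

Several of the ideas have precedents. Lifting from a tracial ultraproduct once a $K$-theoretic obstruction vanishes is the strategy of Schafhauser's proof \cite{Scha} of the theorem in \cite{TWW}. Here only one projection has to be lifted, and this can be done by hand, in the spirit of \cite{BP}. The algebra $A$ is modelled on the Fell algebra that Deeley and Yashinski \cite{DY} associate to a Wieler solenoid (see also \cite{DGY2}), and the types resemble the collared tiles of \cite{AP}. The infinite matrix is a variant of the projection of Kaminker, Putnam and Whittaker \cite[Section 5]{KPW}. Averaging over a leaf of subexponential growth goes back to Plante \cite{Pla}.

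Section \ref{prelimsec} fixes notation and states the results that we quote. The first step is carried out in Section \ref{typeIsec}. The second step and the proof of the main theorem are in Section \ref{smalesec}.

\section{Preliminaries}
\label{prelimsec}

\subsection{Projections and ultraproducts}
\label{ultrasubsec}

All tensor products are minimal, and $A^+$ is the algebra $A$ with a unit adjoined. Fix a free ultrafilter $\omega$ on $\N$. Given positive integers $k_n$, let $\tr$ be the normalized trace on $M_{k_n}(\C)$ and put
\[
\cM=\prod_n M_{k_n}(\C),\qquad \cJ=\{x\in\cM \mid \lim_\omega \tr(x_n^*x_n)=0\},\qquad \cN=\cM/\cJ .
\]
We write $\pi$ for the quotient map and for its tensor product with any identity map. The following facts are standard. The algebra $\cN$ is a finite factor, so it is simple, $K_1(\cN)=0$ and $K_0(\cN)\subseteq\R$. Projections in matrices over $\cN$ lift to projections in matrices over $\cM$. The projections in $\cJ$ form an approximate unit for $\cJ$.

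Let $A$ be a separable type I $C^*$-algebra. In particular $A$ is nuclear, and we have the following.
\begin{enumerate}
\item[(F1)] The kernel of $\pi:A\otimes\cM\to A\otimes\cN$ is $A\otimes\cJ$. Hence, for $z\in A\otimes\cM$, the norm $\|z(1\otimes(1-q))\|$ tends to $\|\pi(z)\|$ as $q$ increases through the projections of $\cJ$.
\item[(F2)] Since $\cN$ is simple, each closed ideal of $A\otimes\cN$ has the form $I\otimes\cN$ for a closed ideal $I$ of $A$, see \cite[Corollary 9.4.6]{BO}.
\item[(F3)] (K\"unneth theorem \cite{Scho}.) If $D$ is a $C^*$-algebra with $K_*(D)$ torsion free, then the natural product map $K_*(A)\otimes K_*(D)\to K_*(A\otimes D)$ is an isomorphism of graded groups.
\end{enumerate}

\subsection{Smale spaces}

We follow \cite[Section 2.1]{PutHom}. A Smale space is a compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\epsilon_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$ defined for $d(x,y)\le\epsilon_X$. Whenever both sides are defined,
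\[
[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi x,\varphi y].
\]
Moreover $d(\varphi x,\varphi y)\le\lambda d(x,y)$ if $[x,y]=y$, and $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$ if $[x,y]=x$. The local stable set $X^s(x,\epsilon)$ consists of the points $y$ with $d(x,y)<\epsilon$ and $[x,y]=y$. The local unstable set $X^u(x,\epsilon)$ is defined in the same way using $[x,y]=x$. Stable and unstable equivalence are written $\sim_s$ and $\sim_u$. As in \cite{DGY}, $X$ is infinite.

For small $\delta>0$ and any $g\in X$, the bracket maps $X^u(g,\delta)\times X^s(g,\delta)$ homeomorphically onto an open neighborhood $V(g,\delta)$ of $g$, called a \emph{rectangle}. The inverse map is $x\mapsto([x,g],[g,x])$. In these coordinates $[(u,s),(u',s')]=(u,s')$, so rectangles are closed under the bracket. Their diameters tend to zero with $\delta$, uniformly in $g$.

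\subsection{The stable and unstable $C^*$-algebras}

Let $P$ be a nonempty finite $\varphi$-invariant set, and let $L=X^u(P)$ be the set of points unstably equivalent to a point of $P$. The local unstable sets form a base for a locally compact topology on $L$. The stable groupoid
\[
G=\{(x,y)\in L\times L\mid x\sim_s y\}
\]
is a second countable \'etale groupoid with unit space $L$, see \cite{PS} or \cite[Section 1]{DY}. We need one feature of its topology: if $x,y\in L$ and $x\in X^s(y,\epsilon_X/2)$, then the graph $\{([z,x],z)\mid z\in X^u(y,\epsilon)\}$ is an open bisection for small $\epsilon$.

The stable algebra $S=C^*(G)$ is the completion of $C_c(G)$, with product $(ff')(x,z)=\sum_y f(x,y)f'(y,z)$. It contains $C_0(L)$ as the functions on the diagonal. The unstable algebra $U$ is the stable algebra of $(X,\varphi^{-1})$. When $(X,\varphi)$ is mixing, $S$ is simple \cite[Theorem 1.3]{PS} and $C^*$-stable \cite[Appendix]{DY}.

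\section{Projections in the type I case}
\label{typeIsec}

In this section $A$ is a separable type I $C^*$-algebra. The K\"unneth theorem allows us to lift a projection from $A\otimes\cN$ after adding a scalar projection to it.

\begin{lemma}
\label{stableLift}
Let $p\in A\otimes\cN$ be a projection. There are $k\in\N$ and projections $e\in M_k(A^+)\otimes\cM$ and $f\in M_k(\C)$ such that, with $p$ placed in the upper left corner,
\[
e-f\in M_k(A)\otimes\cM,\qquad pf=0,\qquad \pi(e)=p+f .
\]
\end{lemma}

\begin{proof}
By (F3), $K_0(A\otimes\cN)=K_0(A)\otimes K_0(\cN)$. The map $K_0(\cM)\to K_0(\cN)$ is onto because projections lift. Hence $[p]=\pi_*([e_0]-[1_l])$ for some $l$ and some projection $e_0$ in a matrix algebra over $(A\otimes\cM)^+$. After adding identity blocks to $e_0$ and $1_l$, and padding with zeros, $\pi(e_0)$ is homotopic to $p\oplus 1_l\oplus 0$ in some $M_k((A\otimes\cN)^+)$. These two projections are then conjugate by a unitary in the identity component, and such a unitary lifts. Conjugating $e_0$ by the lift gives a projection $e$ with $\pi(e)=p\oplus1_l\oplus0$. Its scalar part is $f=0\oplus1_l\oplus0$.
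\end{proof}

We would like to subtract $f$ from $e$. The obstacle is $(1-e)f$, which has small rank. We therefore move this part of $f$ into the range of $e-f$, where there is room for it.

\begin{theorem}
\label{typeICase}
If $A\otimes\cN$ contains a nonzero projection $p$, then some matrix algebra over $A$ contains a nonzero projection.
\end{theorem}

\begin{proof}
By (F2) we may replace $A$ by an ideal and assume that $p$ is full. Take $k$, $e$ and $f$ from Lemma \ref{stableLift} and put $B=M_k(A)$. We regard $M_k(A^+)$ and $\cM$ as commuting subalgebras of their tensor product, and write $z^{(m)}$ for the direct sum of $m$ copies of $z$. Let $\epsilon=1/50$.

The element $t=(1-e)f=-(e-f)f$ lies in $B\otimes\cM$ and $\pi(t)=-pf=0$. Choose a positive contraction $c\in B$ with $\|ct-t\|<\epsilon$. As $p$ is full in $B\otimes\cN$, some finite sum $\sum_{i=1}^m z_i^*pz_i$ with $z_i\in B\otimes\cN$ is within $\epsilon$ of $c$. Let $y$ be a column over $B\otimes\cM$ that lifts the column $(pz_i)_{i=1}^m$, and put $E=e^{(m)}$, $F=f^{(m)}$ and $T=t^{(m)}$. Then
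\[
\pi((1-E)y)=0,\qquad \pi(Fy)=0,\qquad \|\pi(y^*y-c)\|<\epsilon .
\]
By (F1) there is a projection $q\in\cJ$ for which each of
\begin{equation}
\label{fourSmall}
(1-q)t,\qquad (1-E)y(1-q),\qquad Fy(1-q),\qquad (y^*y-c)(1-q)
\end{equation}
has norm less than $\epsilon$.

The set of $n$ with $\tr(q_n)\le 1/(m+1)$ belongs to $\omega$. We discard all other coordinates, which affects neither $\cN$ nor these estimates. Now $m$ orthogonal copies of $q$ fit under $1-q$. That is, there is a row $s=(s_1,\dots,s_m)$ over $\cJ$ with $s^*s=q^{(m)}$ and $s=(1-q)s$. Define $m\times m$ matrices
\[
w=ysT,\qquad v=EF+w .
\]
By \eqref{fourSmall}, $\|(1-E)w\|<\epsilon$ and $\|Fw\|<\epsilon$, so $\|FEw\|<2\epsilon$. Also $w^*w$ is within $\epsilon$ of $T^*s^*csT=(t^*cqt)^{(m)}$, which is within $2\epsilon$ of $T^*T$. Since $FEF+T^*T=F$, it follows that
\[
\|v^*v-F\|<7\epsilon,\qquad \|(1-E)v\|<\epsilon,\qquad vF=v .
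\]
The self-adjoint element $b=E-vv^*$ therefore satisfies
\[
\|b^2-b\|=\|(1-E)vv^*+vv^*(1-E)+v(v^*v-F)v^*\|\le 9\epsilon(1+7\epsilon)<\tfrac14 .
\]

The entries of $v-F=w-T$ lie in $B\otimes\cJ$. Hence $b=(E-F)-(vv^*-F)$ lies in $M_m(B)\otimes\cM$, and $\pi(b)=p^{(m)}$. As $1/2$ is not in the spectrum of $b$, functional calculus gives a projection in $M_m(B)\otimes\cM$ that lifts $p^{(m)}\neq0$. One of its coordinates is a nonzero projection in $M_m(B)\otimes M_{k_n}(\C)$, which is a matrix algebra over $A$.
\end{proof}

\section{Projections in the stable and unstable algebras}
\label{smalesec}

Let $(X,\varphi)$ be a Smale space. Fix $\delta$ so small that all the sets $V(g,\delta)$ and $\varphi(V(g,\delta))$ have diameter less than $\epsilon_X/2$. Choose $g_1,\dots,g_K$ such that the smaller rectangles $V(g_j,\delta/2)$ cover $X$, and put $V_j=V(g_j,\delta)$.

A \emph{plaque} of $V_j$ is a set $[X^u(g_j,\delta),s]$ with $s\in X^s(g_j,\delta)\cap L$. The plaques of $V_j$ are open in $L$ and partition $V_j\cap L$. Two points $x,y\in V_j\cap L$ lie in the same one exactly when $[x,y]=x$. Plaques of different rectangles are always counted as distinct.

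Call a set $W\subseteq L$ \emph{flat} if its diameter is at most $\epsilon_X$ and $[x,y]=x$ for all $x,y\in W$. Plaques are flat, and flat sets have the following properties.
\begin{enumerate}
\item A flat set meets at most one plaque of each rectangle. So it meets at most $K$ plaques, and they cover it.
\item The union of two intersecting flat sets is flat if its diameter is at most $\epsilon_X$. Indeed, for $x$ in one set, $z$ in the other and $y$ in both, $[x,z]=[x,[z,y]]=[x,y]=x$.
\item If $W$ is flat, then $\varphi^{-1}(W)$ is flat with diameter at most $\lambda\operatorname{diam}(W)$. If $a$ is a plaque, then $\varphi(a)$ is flat. Both statements are immediate from the axioms and the choice of $\delta$.
\end{enumerate}

\begin{lemma}
\label{folner}
There are nonempty finite sets of plaques $\cF_n^\circ\subseteq\cF_n$ such that $|\cF_n^\circ|/|\cF_n|\to1$ and $\cF_n$ contains every plaque that meets a member of $\cF_n^\circ$.
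\end{lemma}

\begin{proof}
Let $\cB_0$ consist of one plaque, and let $\cB_{r+1}$ be the set of plaques that meet a member of $\cB_r$. Let $W_r$ be the union of the members of $\cB_r$, and let $l\ge 0$ be the least integer with $(r+1)\lambda^l\le1$. Any two points of $W_r$ are joined by a chain of at most $2r+1$ plaques from $\cB_r$, so $\varphi^{-l}(W_r)$ has diameter at most $\epsilon_X$ by (3). By (2) it is flat, and so $K$ plaques cover it. By (1) and (3), the image of a plaque under $\varphi$ is also covered by $K$ plaques. Hence $W_r$ is covered by $K^{l+1}$ plaques, and (1) gives $|\cB_r|\le K^{l+2}$.

Since $l=O(\log r)$, this bound is polynomial in $r$. Thus $|\cB_r|/|\cB_{r+1}|\to1$ along some sequence $r_n$. Take $\cF_n^\circ=\cB_{r_n}$ and $\cF_n=\cB_{r_n+1}$.
\end{proof}

For $x,y\in L$, write $x\sim_0y$ if $x$ and $y$ belong to exactly the same rectangles $V_j$ and $[x,y]=y$. In any $V_j$ that contains both points, the last condition says that $[x,g_j]=[y,g_j]$. So $\sim_0$ is an equivalence relation, and it is contained in $\sim_s$. Note that
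\begin{equation}
\label{flatTrivial}
\text{if $x\sim_0y$ and $x,y$ lie in a common flat set, then $x=[x,y]=y$.}
\end{equation}
The functions in $C_c(G)$ that vanish off the relation $\sim_0$ form a $*$-algebra containing $C_c(L)$. Let $A$ be its closure in $S$.

We need a partition of unity that respects $\sim_0$. Define functions on $L$ by
\[
\rho_j(x)=\begin{cases}\max\{0,\ \delta/2-d([x,g_j],g_j)\}, & x\in V_j,\\ 0,& x\notin V_j,\end{cases}
\qquad \psi_j=\rho_j\Big(\sum_{i=1}^K\rho_i^2\Big)^{-1/2}.
\]
The sum is strictly positive because the smaller rectangles cover $X$. The restriction of $\rho_j$ to a plaque of $V_j$ is nonzero, continuous and compactly supported, and the plaques form a locally finite open cover of $L$ by (1). So $\rho_j$ and $\psi_j$ are continuous on $L$. They are also constant on $\sim_0$-classes. For a plaque $a$ of $V_j$, let $\psi_a$ equal $\psi_j$ on $a$ and zero elsewhere. Then
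\[
0\ne\psi_a\in C_c(L),\qquad \sum_a\psi_a^2=1 .
\]

\begin{lemma}
\label{AtypeI}
The $C^*$-algebra $A$ is separable and type I.
\end{lemma}

\begin{proof}
It is separable because $S$ is. By \eqref{flatTrivial}, $\psi_aA\psi_a\subseteq C_0(L)$ is commutative. An irreducible representation of $A$ has weakly dense image, so it must send $\psi_a$ to an operator of rank at most one. Each $f\in A\cap C_c(G)$ is a finite sum $\sum_a\psi_a^2f$, and is therefore sent to an operator of finite rank. Thus every irreducible representation of $A$ acts by compact operators.
\end{proof}

\begin{prop}
\label{ultraProjection}
Form $\cN$ using $k_n=|\cF_n|$. Then $A\otimes\cN$ contains a nonzero projection.
\end{prop}

\begin{proof}
The \emph{type} of a plaque $a$ of $V_i$ is the index $i$ together with the set $\{j\mid a\cap V_j\ne\emptyset\}$. There are finitely many types. Choose one plaque of each type that occurs, and let $\hat a$ be the chosen plaque with the same type as $a$. The formula $\theta_a(x)=[x,y]$, where $y$ is any point of $\hat a$, defines a homeomorphism $\theta_a:a\to\hat a$ whose graph is an open bisection of $G$.

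We claim that $x\sim_0\theta_a(x)$. If $x\in V_j$, then $\hat a$ also meets $V_j$. We may therefore take $y\in V_j$, which gives $\theta_a(x)=[x,y]\in V_j$. The converse is symmetric, and $[x,\theta_a(x)]=\theta_a(x)$. This proves the claim. Hence we can define $v_a\in A$ by
\[
v_a(\theta_a(x),x)=\psi_a(x)\qquad(x\in a),
\]
with $v_a=0$ off the graph of $\theta_a$. Then $v_a^*v_a=\psi_a^2$, and $v_av_b^*=0$ for disjoint plaques $a$ and $b$.

Suppose that $a$ and $b$ intersect, so that $a\cup b$ is flat. For $x\in a$ and $x'\in b$, the claim and \eqref{flatTrivial} show that $\theta_a(x)\sim_0\theta_b(x')$ if and only if $x=x'$. Since also $\psi_a(x)=\psi_{\hat a}(\theta_a(x))$, we get
\begin{equation}
\label{entries}
(v_av_b^*)(y,z)=\begin{cases}\psi_{\hat a}(y)\psi_{\hat b}(z),& y\sim_0z,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
So, for intersecting plaques, $v_av_b^*$ depends only on their types.

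Now put
\[
h_n=(v_av_b^*)_{a,b\in\cF_n}\in A\otimes M_{k_n}(\C).
\]
For types $\sigma$ and $\sigma'$, let $c_{\sigma\sigma'}\in A$ be the value given by \eqref{entries} for intersecting plaques of these types, or zero if there are no such plaques. Let $u_{\sigma\sigma',n}$ be the $0$--$1$ matrix that records which pairs $a,b\in\cF_n$ intersect and have types $\sigma,\sigma'$. By (1) it has at most one nonzero entry in each row and column, so it is a contraction. Therefore the sequence $(h_n)$ is given by the finite sum
\[
h=\sum_{\sigma,\sigma'}c_{\sigma\sigma'}\otimes(u_{\sigma\sigma',n})_n\in A\otimes\cM .
\]

This element is self-adjoint. The $(a,b)$ entry of $h_n^2$ is $v_a\big(\sum_{a'\in\cF_n}\psi_{a'}^2\big)v_b^*$. If $a\in\cF_n^\circ$, then the middle sum equals $1$ on $a$, and the entry is $v_av_b^*$. Thus $(1-q)(h^2-h)=0$, where $q_n$ is the diagonal projection corresponding to $\cF_n\setminus\cF_n^\circ$. By Lemma \ref{folner}, $q\in\cJ$. Hence $\pi(h)$ is a projection.

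Finally, applying the trace of $\cN$ to the second tensor factor of $\pi(h)$ gives
\[
\lim_\omega\frac1{|\cF_n|}\sum_{a\in\cF_n}v_av_a^*=\lim_\omega\frac1{|\cF_n|}\sum_{a\in\cF_n}\psi_{\hat a}^2 .
\]
This is a convex combination of finitely many nonzero positive functions, so $\pi(h)\ne0$.
\end{proof}

We can now prove the main result of \cite{DGY}.

\begin{theorem}
\label{mainResult}
Let $(X,\varphi)$ be a mixing Smale space. Then each of $S$ and $U$ contains a nonzero projection, and every such projection is full.
\end{theorem}

\begin{proof}
By Lemma \ref{AtypeI} and Proposition \ref{ultraProjection}, Theorem \ref{typeICase} applies to $A$. So there is a nonzero projection in $M_l(A)\subseteq M_l(S)$ for some $l$. As $S$ is $C^*$-stable, $M_l(S)\cong S$. As $S$ is simple, its nonzero projections are full. Applying this to the mixing Smale space $(X,\varphi^{-1})$ gives the result for $U$.
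\end{proof}

Mixing entered only through stability and simplicity in this last proof. For an arbitrary Smale space and any nonempty finite invariant set $P$, the argument gives a nonzero projection in a matrix algebra over $S$.

\begin{thebibliography}{99}

\bibitem{AP} J. E. Anderson and I. F. Putnam, \emph{Topological invariants for substitution tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems 18 (1998), 509--537.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991), 131--149.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{DGY} R. J. Deeley, M. Goffeng and A. Yashinski, \emph{Smale space $C^*$-algebras have nonzero projections}, Proc. Amer. Math. Soc. 148 (2020), 1625--1639.

\bibitem{DGY2} R. J. Deeley, M. Goffeng and A. Yashinski, \emph{Fell algebras, groupoids, and projections}, arXiv:2109.10820.

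\bibitem{DS} R. J. Deeley and K. R. Strung, \emph{Nuclear dimension and classification of $C^*$-algebras associated to Smale spaces}, Trans. Amer. Math. Soc. 370 (2018), 3467--3485.

\bibitem{DY} R. J. Deeley and A. Yashinski, \emph{The stable algebra of a Wieler solenoid: inductive limits and $K$-theory}, Ergodic Theory Dynam. Systems 40 (2020), 2734--2768.

\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{On the classification of simple amenable $C^*$-algebras with finite decomposition rank, II}, arXiv:1507.03437.

\bibitem{KPW} J. Kaminker, I. F. Putnam and M. F. Whittaker, \emph{$K$-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. 730 (2017), 263--299.

\bibitem{Pla} J. F. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. (2) 102 (1975), 327--361.

\bibitem{PutHom} I. F. Putnam, \emph{A homology theory for Smale spaces}, Mem. Amer. Math. Soc. 232 (2014), no. 1094.

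\bibitem{PS} I. F. Putnam and J. Spielberg, \emph{The structure of $C^*$-algebras associated with hyperbolic dynamical systems}, J. Funct. Anal. 163 (1999), 279--299.

\bibitem{Scha} C. Schafhauser, \emph{A new proof of the Tikuisis--White--Winter theorem}, J. Reine Angew. Math. 759 (2020), 291--304.

\bibitem{Scho} C. Schochet, \emph{Topological methods for $C^*$-algebras II: geometric resolutions and the K\"unneth formula}, Pacific J. Math. 98 (1982), 443--458.

\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. (2) 185 (2017), 229--284.

\end{thebibliography}

\end{document}
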